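\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The principal vertex tripartition from one dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brijder, Hoogeboom and Traldi [\emph{Electron. J. Combin.} \textbf{20}(3) (2013), P27] attached six adjacency matroids to each vertex of a looped graph, and proved that they are related in one of exactly three ways. We give a short proof of the whole theorem. A symmetric matrix with one row removed has nullity one greater than its transpose, and this fact produces a vector from which all six cycle spaces can be read. The same computation describes the single-element minors of an adjacency matroid by local complementation.

\bigskip

Mathematics Subject Classification. 05C50
\end{abstract}

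\section{Introduction}

Questions about binary matroids are often easiest to answer by solving linear equations. If a matrix over $GF(2)$ represents a matroid $M$ on $V$, its nullspace is the \emph{cycle space} $Z(M)\subseteq GF(2)^{V}$. The matroid and its cycle space determine each other, and $\dim Z(M)$ is the nullity of $M$. Beyond this we need only three standard translations \cite{O}.

(i) An element $v$ is a coloop of $M$ if and only if every vector of $Z(M)$ has $v$-coordinate $0$.

(ii) To obtain $Z(M-v)$, keep the vectors of $Z(M)$ with $v$-coordinate $0$ and erase that coordinate. To obtain $Z(M/v)$, erase the $v$-coordinate from all vectors of $Z(M)$.

(iii) Let $U=U_{1,1}(\{v\})$ be the matroid consisting of one coloop $v$. Taking the direct sum with $U$ gives each vector of a cycle space a new $v$-coordinate, equal to $0$.

Our graphs are finite, and may have loops and parallel edges. A vertex is not counted among its own neighbors.

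\begin{definition}
For a graph $G$, let $\mathcal{A}(G)$ be the symmetric matrix over $GF(2)$ whose diagonal 1s mark the looped vertices and whose other 1s mark the pairs of neighbors. It represents the \emph{adjacency matroid} $M_{A}(G)$. The \emph{local complement} $G^{v}$ is the looped simple graph whose matrix differs from $\mathcal{A}(G)$ in just those entries whose row and column both belong to neighbors of $v$.
\end{definition}

\begin{definition}
The graphs $G(v)$, $G(v,\ell)$ and $G(v,\ell i)$ are obtained from $G$ by making $v$ unlooped, looped, and looped and isolated, respectively.
\end{definition}

Adjacency matroids go back to Jaeger \cite{J}, and their theory was developed by Brijder, Hoogeboom and Traldi \cite{BHT}. The main structure theorem of that paper, its Theorem 23, is the following. The three cases define the \emph{principal vertex tripartition} of $G$.

\begin{theorem}
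\label{main}\cite{BHT} Let $v\in V(G)$, and consider the adjacency matroids of
\[
G(v),\quad G(v,\ell),\quad G(v,\ell i),\quad G^{v}(v),\quad G^{v}(v,\ell),\quad G^{v}(v,\ell i).
\]
They form a set of two or three matroids. This set has a unique member $M$ in which $v$ is not a coloop, and exactly one of the following cases occurs.

1. The vertex $v$ is a coloop of $M_{A}(G(v))$ and of $M_{A}(G(v,\ell))$. Here $M=M_{A}(G^{v}(v,\ell))$, and
\begin{align*}
(M/v)\oplus U&=M_{A}(G(v,\ell i)),\\
(M-v)\oplus U&=M_{A}(G(v))=M_{A}(G(v,\ell))\\
&=M_{A}(G^{v}(v))=M_{A}(G^{v}(v,\ell i)).
\end{align*}
The spaces $Z(M)$ and $Z(M_{A}(G(v,\ell i)))$ intersect in $Z(M_{A}(G(v)))$, which has codimension 1 in each. Some vertex of $G^{v}-v$ is looped.

2. The vertex $v$ is not a coloop of $M_{A}(G(v,\ell))$. Here everything in case 1 is true after $G$ and $G^{v}$ are exchanged.

3. The vertex $v$ is not a coloop of $M_{A}(G(v))$. Here $M=M_{A}(G(v))=M_{A}(G^{v}(v))$. The other four matroids equal $(M-v)\oplus U$, whose cycle space is a subspace of codimension 1 in $Z(M)$.
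\end{theorem}

The other result featured in \cite{BHT} is that $M_{A}(G)-v$ and $M_{A}(G)/v$ can be found by performing local complementations and then deleting $v$. The next statement collects Theorems 15--19 of \cite{BHT}, with the sharpenings given in Section 6 of that paper. (A vertex in case 1 is there called a \emph{triple coloop}.)

\begin{theorem}
\label{minors}\cite{BHT} Let $v\in V(G)$.

1. $M_{A}(G)-v=M_{A}(G^{v})-v$. This matroid equals $M_{A}(G-v)$ unless $v$ is in case 1; in particular it does so whenever $v$ is not a coloop of $M_{A}(G)$. It equals $M_{A}(G^{v}-v)$ unless $v$ is in case 2.

2. If $v$ is unlooped or in case 3, then $M_{A}(G^{v})=M_{A}(G)$. Otherwise $v$ is in case 2 for one of $G,G^{v}$ and in case 1 for the other. Their adjacency matroids are then $M$ and $(M-v)\oplus U$, respectively, and have different nullities.

3. $M_{A}(G)/v=M_{A}(H-v)$, where
\[
H=
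\begin{cases}
G^{v} & \text{if }v\text{ is looped,}\\
G & \text{if }v\text{ is unlooped and isolated,}\\
(G^{w})^{v} & \text{if }v\text{ is unlooped and has an unlooped neighbor }w,\\
((G^{v})^{w})^{v} & \text{if }v\text{ is unlooped and has a looped neighbor }w.
\end{cases}
\]
\end{theorem}

The proof of Theorem \ref{main} in \cite[Sections 5--7]{BHT} first establishes the deletion and contraction formulas, a rank criterion for coloops, and several facts about triple coloops. It combines these with a quoted lemma of Traldi \cite[Lemma 23]{T}, which sharpens one of Balister, Bollob\'{a}s, Cutler and Pebody \cite[Lemma 2]{BBCS}. That lemma compares the first three of the six cycle spaces, and its proof divides according to whether the neighborhood vector of $v$ lies in the row space of $\mathcal{A}(G-v)$. Brijder and Hoogeboom \cite{BH} compare another three of the six, using $\Delta$-matroids, and relate their result to Theorem (9.4) of Bouchet \cite{B1}. For more recent treatments of the accompanying changes in nullity, see \cite{Al, Ba}.

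None of these results is used below. In Section 2 one dimension count, valid in all cases at once, gives a table of the six cycle spaces. In Section 3 we read Theorem \ref{main} from the table. Traldi's lemma is the left half of the table, and Theorem \ref{minors} follows in Section 4, so the ingredients of the earlier proof become consequences of this one. Section 5 illustrates the three cases.

Only the proof is offered as new, and it has some debts. The idea of attaching a copy of $GF(2)^{2}$ to a vertex, with local complementation exchanging two of its nonzero elements, comes from Bouchet's isotropic systems \cite{B1, B2}. The conclusion of our dimension count is a matrix form of the property he calls tightness \cite{B3}. The parity observation that ends Section 3, and the reduction to a looped vertex that ends Section 4, are those of \cite{BHT}.

\section{The six cycle spaces}

Let $n=|V(G)|$ and list $v$ first, so that
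\[
\mathcal{A}(G)=\begin{pmatrix} a & b^{T}\\ b & B\end{pmatrix}
\quad\text{and}\quad
\mathcal{A}(G^{v})=\begin{pmatrix} a & b^{T}\\ b & B+bb^{T}\end{pmatrix}.
\]
We write a vector of $GF(2)^{V(G)}$ as $(t,x)$, where $t$ is its $v$-coordinate, and we abbreviate $b^{T}x$ to $s$. Consider the subspaces
\[
K=\{(0,x)\mid s=0,\ Bx=0\}\quad\subseteq\quad L=\{(t,x)\mid Bx=tb\}.
\]
The space $L$ is the nullspace of the $(n-1)\times n$ matrix $R=(b\ \ B)$. As $B$ is symmetric, $K$ is a copy of the nullspace of $R^{T}$. The matrices $R$ and $R^{T}$ have the same rank $r$, so
\begin{equation}
\dim L=n-r=\dim K+1. \label{count}
\end{equation}
Choose $(p,u)\in L\setminus K$ and put $q=b^{T}u$. Then $(p,q)\neq(0,0)$, as otherwise $(p,u)$ would lie in $K$.

The space $L^{\prime}$ that plays the role of $L$ for $G^{v}$ is defined by $(B+bb^{T})x=tb$, that is, by $Bx=(t+s)b$. So $L^{\prime}$ is the image of $L$ under the linear involution $(t,x)\mapsto(t+s,x)$, which fixes $K$ pointwise. Thus
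\begin{equation}
L=K\cup\bigl(K+(p,u)\bigr)\quad\text{and}\quad L^{\prime}=K\cup\bigl(K+(p+q,u)\bigr). \label{cosets}
\end{equation}
The pair $(t,s)$ equals $(0,0)$ on $K$, $(p,q)$ on $L\setminus K$, and $(p+q,q)$ on $L^{\prime}\setminus K$.

The adjacency matrices of $G(v)$, $G(v,\ell)$ and $G(v,\ell i)$ send $(t,x)$ to
\[
(s,\ tb+Bx),\qquad(t+s,\ tb+Bx)\qquad\text{and}\qquad(t,\ Bx).
\]
Their nullspaces are therefore the parts of $L$ on which, respectively,
\[
s=0,\qquad s=t\qquad\text{and}\qquad t=0.
\]
The same holds for $G^{v}$, with $L^{\prime}$ in place of $L$. Testing $(p,q)$ and $(p+q,q)$ against these three conditions gives all six cycle spaces:
\[
\begin{array}{cc|ccc|ccc}
\text{row} & (p,q) & G(v) & G(v,\ell) & G(v,\ell i) & G^{v}(v) & G^{v}(v,\ell) & G^{v}(v,\ell i)\\ \hline
1 & (0,1) & K & K & L & K & \underline{L^{\prime}} & K\\
2 & (1,1) & K & \underline{L} & K & K & K & L^{\prime}\\
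3 & (1,0) & \underline{L} & K & K & \underline{L} & K & K
\end{array}
\]
In row 3 we have used that $L^{\prime}=L$ when $q=0$. An entry is underlined when it contains a vector with $t=1$, that is, when $v$ is not a coloop of its matroid.

\section{Theorem \ref{main}}

The underlining in the columns of $G(v)$ and $G(v,\ell)$ shows that rows 1, 2 and 3 are exactly cases 1, 2 and 3. Each row contains two or three different spaces, of which just one is underlined. This one is $Z(M)$, and by (\ref{cosets}) it equals $K\cup(K+(1,u))$ in every row. By (ii) and (iii),
\[
Z((M-v)\oplus U)=K\quad\text{and}\quad Z((M/v)\oplus U)=K\cup\bigl(K+(0,u)\bigr).
\]
The last space is $L$ in row 1 and $L^{\prime}$ in row 2. Every equality of matroids in the theorem can now be read from the table. The claims about codimension and intersection also follow from (\ref{cosets}): $K$ has codimension 1 in both $L$ and $L^{\prime}$, and $L\cap L^{\prime}=K$ when $q=1$.

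It remains to find the looped vertices. Recall that $Bu=pb$. In row 1 this gives $u^{T}(B+bb^{T})u=q^{2}=1$, and in row 2 it gives $u^{T}Bu=q=1$. If $C$ is a symmetric matrix over $GF(2)$ with zero diagonal, then $u^{T}Cu=0$, because the terms cancel in pairs. So $G^{v}-v$ has a looped vertex in case 1, and $G-v$ has one in case 2. $\blacksquare$

\section{Theorem \ref{minors} and matroid minors}

By (ii) and the table, $M_{A}(G)-v$ and $M_{A}(G^{v})-v$ both have cycle space $K$, with the zero $v$-coordinate erased. With the same convention, the cycle spaces of $M_{A}(G-v)$ and $M_{A}(G^{v}-v)$ are listed in the columns of $G(v,\ell i)$ and $G^{v}(v,\ell i)$. These columns show $K$ except in rows 1 and 2, respectively. This proves part 1.

For part 2, compare the columns of $G(v)$ and $G^{v}(v)$ if $v$ is unlooped, and those of $G(v,\ell)$ and $G^{v}(v,\ell)$ if $v$ is looped. Passing from $G$ to $G^{v}$ replaces $(p,q)$ by $(p+q,q)$, so it exchanges cases 1 and 2 and preserves case 3.

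For part 3, suppose first that $v$ is looped. Then $Z(M_{A}(G))$ is defined by $t=s$ and $Bx=tb$. Eliminating $t$ leaves $(B+bb^{T})x=0$, so $M_{A}(G)/v=M_{A}(G^{v}-v)$. If $v$ is unlooped and isolated, the only equation is $Bx=0$, so $M_{A}(G)/v=M_{A}(G-v)$.

If $v$ and its neighbor $w$ are both unlooped, then $M_{A}(G)=M_{A}(G^{w})$ by part 2. As $v$ is looped in $G^{w}$, the first formula applies to $G^{w}$. Finally, if $v$ is unlooped and its neighbor $w$ is looped, then $M_{A}(G)=M_{A}(G^{v})$. In $G^{v}$ the vertices $v$ and $w$ are unlooped neighbors, which is the situation just treated. $\blacksquare$

\section{Three examples}

Every row of the table occurs with only two vertices, $v$ and $w$. In each of the following examples $K=\{(0,0)\}$.

If $w$ is an unlooped neighbor of $v$, then $b=(1)$ and $B=(0)$. The spaces $L$ and $L^{\prime}$ are spanned by $(0,1)$ and $(1,1)$, respectively, and $v$ is in case 1. If $w$ is a looped neighbor of $v$, then $B=(1)$, the two spaces trade places, and $v$ is in case 2. If $w$ is looped and not adjacent to $v$, then $L=L^{\prime}$ is spanned by $(1,0)$, and $v$ is in case 3.

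\end{document}
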